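\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{LM}{Lemma}[section]
\newtheorem{THM}[LM]{Theorem}
\newtheorem{CO}[LM]{Corollary}
\newtheorem{CL}[LM]{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Chirally cosmetic slopes for chiral knots]
{Every nonzero integer is a chirally cosmetic slope\\ for a chiral hyperbolic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which $r$ can the $r$- and $(-r)$-surgeries on a chiral hyperbolic knot in $S^3$ be mirror images of each other? We show that this happens whenever $r$ is a nonzero integer or the reciprocal of one, for infinitely many knots of uniformly bounded volume. For integral $r$ the knots are independent in the concordance group, even modulo amphicheiral knots. Conversely, under any bound on the volume only finitely many other slopes occur.
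\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ and $r\in\mathbb Q\cup\{\infty\}$, let $(K;r)$ be the oriented manifold given by $r$-surgery on $K$. The symbol $\cong$ stands for an orientation preserving diffeomorphism, and $-M$ is $M$ with its orientation reversed. A knot is \textit{amphicheiral} if some orientation reversing diffeomorphism of $S^3$ preserves it, and \textit{chiral} otherwise. Distinct slopes $r,r'$ are \textit{chirally cosmetic} for $K$ if $(K;r)\cong-(K;r')$. Every pair $\{r,-r\}$ is chirally cosmetic for an amphicheiral knot, and Mathieu \cite{Ma} found pairs of another kind for the trefoil.

We study the \textit{set of chirally cosmetic slopes}
\[
\mathcal C=\{r\in\mathbb Q-\{0\}\mid (K;r)\cong-(K;-r)\text{ for some chiral hyperbolic knot }K\},
\]
and its subset $\mathcal C_V$, in which $K$ is required to have volume at most $V$. Ichihara, Ito and Saito \cite{IIS} conjectured that the $(2,p)$-torus knots are the only chiral knots with chirally cosmetic surgeries; see also \cite[Problem 1.12(d)]{K3}. This would make $\mathcal C$ empty. Futer, Purcell and Schleimer \cite{FPS} confirmed the conjecture for hyperbolic knots with at most $15$ crossings. Recently Ren \cite[Theorem 1.5]{Ren} disproved it, by constructing infinitely many asymmetric hyperbolic knots with chirally cosmetic surgeries. This leaves a realization problem.

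\textit{For which slopes does the conjecture fail? That is, which rational numbers belong to $\mathcal C$?}

We prove the following two theorems.

\begin{THM}\label{main}
There is a constant $V_0$ with the following property. Let $n$ be a positive integer, and let $r=n$ or $r=1/n$. Then infinitely many chiral hyperbolic knots $K\subset S^3$ of volume at most $V_0$ satisfy $(K;r)\cong-(K;-r)$, and these surgeries are hyperbolic. For $r=n$, the knots can be chosen linearly independent in the quotient of the concordance group by the subgroup generated by amphicheiral knots.
\end{THM}

\begin{THM}\label{converse}
For each $V$, all but finitely many elements of $\mathcal C_V$ are integers or reciprocals of integers.
\end{THM}

Together they determine $\mathcal C_V$ up to a finite set.

\begin{CO}
If $V\ge V_0$, then $\mathcal C_V$ is the union of $\{\pm n,\ \pm1/n\mid n\ge1\}$ and a finite set.
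\end{CO}

\begin{rems}
(1) We do not know whether this finite set is always empty, so $\mathcal C$ itself is not determined here.

(2) The closest earlier work is \cite{Ren}, which also contains a general construction of cosmetic surgeries. We claim no priority for the device of permuting cusps by a symmetry, or for individual slopes realized by Ren's examples. Our contribution is the realization of \emph{every} $n$ and $1/n$, the statement about concordance, and Theorem \ref{converse}.

(3) We reach all integers by the method of Motegi and Song \cite{MS}, who realized every integer as a Seifert fibered slope by twisting along a trivial knot of linking number one. Producing knots with a common surgery by filling one link exterior in several ways goes back to Lickorish \cite{Li}; see \cite{BM} for integral slopes. Our use of short geodesics follows Bleiler, Hodgson and Weeks \cite{BHW}.

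(4) Kegel and Piccirillo \cite[Section 4]{KP} ask whether knots sharing more than one surgery must have the same knot Floer homology. Our construction shows that they need not; see Corollary \ref{KP}.
\end{rems}

\section{Hyperbolic knots with chirally cosmetic surgeries}

If a trivial knot has linking number one with $K$, then a twist along it raises a surgery slope of $K$ by one, and alters the surgered manifold only by refilling that trivial knot. This is the mechanism of \cite{MS}. We use two such trivial knots, together with a symmetry that permutes their two cusps and the cusp of $K$ cyclically.

Remove from the round $2$-sphere three small congruent open disks, centered at equally spaced points of the equator, and call the result $P$. Let $\rho\colon P\to P$ be the rotation by $2\pi/3$ about the poles, followed by the reflection in the equator. Put
\[
Z=\partial(P\times D^2),\qquad L=L_0\cup L_1\cup L_2=\partial P\times\{0\},\qquad g(\xi,\zeta)=(\rho\xi,e^{\pi i/3}\zeta).
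\]
Then $g$ reverses the orientation of $Z$ and has order six, and $\langle g\rangle$ acts freely except at six points of $L$. We index $L$ modulo $3$ so that $g(L_i)=L_{i+1}$.

The exterior of $L$ is $X=P\times S^1$, and every meridian is a fiber $\mu$. As longitudes $\lambda_i$ we take the oriented boundary circles of $P\times\{1\}$, and we orient $Z$ so that these are positive meridian-longitude pairs. In $H_1(X)$,
\[
\lambda_0+\lambda_1+\lambda_2=0,\qquad g(\mu)=\mu,\qquad g(\lambda_i)=-\lambda_{i+1}.
\]
Surgeries on $L_1,L_2$ with integral coefficients $y,z$ turn $X$ into a solid torus whose core is a fiber. So they turn $Z$ into $S^3$ and $L_0$ into a trivial knot $U$. The linking number of $\mu$ with $U$ is $1$, and those of $\lambda_0,\lambda_1,\lambda_2$ are
\begin{equation}\label{u}
(u_0,u_1,u_2)=(y+z,\,-y,\,-z).
\end{equation}
In particular, the coefficient $x$ on $L_0$ becomes the slope $x+y+z$ on $U$.

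We modify this model twice, first to obtain chirality and then to obtain hyperbolicity. Each time we replace a tangle in a ball by one whose strands join the same pairs of points. We transport framings, and hence slopes, by keeping the self-linking number of each strand relative to the boundary of the ball. Any diffeomorphism of the ball that fixes the boundary respects this convention.

Let $c$ be the boundary of a small disk in $X$, framed by that disk. Take a star-shaped tree with five legs, one ending on each $L_i$ and two ending on $c$. By general position, the six translates of the union of the disk and the tree are disjoint. A regular neighborhood $D$ of the tree meets $L\cup c$ in a trivial $5$-braid, whose fourth and fifth strands lie in $c$.

In the disk punctured by the first four strands, based at the fifth, let $a$ be a meridian of the fourth strand, and let $b_i$ be a meridian of $L_i$ homologous to $\mu$. Let $\gamma\in H_1(X)$ be the class of the loop that follows the stem of $a$ to the fourth strand and returns along $c$. By rerouting one leg, we arrange that
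\[
\gamma=2\lambda_1-\lambda_0-\mu .
\]
Now replace the trivial braid by the pure braid in which the fifth strand traces the word
\[
w=[[[a,b_0],b_1],b_2],\qquad\text{where } [v,b]=vbv^{-1}b^{-1}.
\]
This changes $c$ into a framed knot $c_0$. Put $c_j=g^j(c_0)$ for $j$ modulo $6$, and
\[
\Lambda=L\cup c_0\cup\dots\cup c_5 .
\]
The word $w$ becomes trivial when any one $b_i$ is set equal to $1$. Hence:
\begin{itemize}
\item[$(*)$] Once $L_0$ is deleted, the $c_j$ bound disjoint disks that miss $L_1\cup L_2$ and induce the given framings.
\end{itemize}

The second modification is provided by the following general fact.

\begin{LM}\label{hyperbolic}
Let a nontrivial finite group $G$ act smoothly on a closed, connected, oriented $3$-manifold $Z$, preserving a link $\Lambda$ with at least two components. Assume that the action is free except at finitely many points of $\Lambda$. Then there is a $G$-invariant link $\Lambda^*\subset Z$, whose components and slopes correspond equivariantly to those of $\Lambda$, such that:
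\begin{enumerate}
\item Each proper sublink of $\Lambda^*$ is carried to the corresponding sublink of $\Lambda$ by a diffeomorphism of $Z$ that respects all orientations and slopes.
\item Filling any set of boundary tori of the exterior of $\Lambda^*$ along non-meridional slopes gives a hyperbolic manifold.
\end{enumerate}
\end{LM}

\begin{proof}
Call a compact $3$-manifold \textit{simple} if it has a hyperbolic metric with nonempty totally geodesic boundary. An orientable simple manifold is irreducible and boundary-irreducible, and it contains no incompressible torus and no essential annulus. We use two theorems.

Myers \cite[Theorem 1.1]{My}: Let $N$ be a compact connected $3$-manifold, orientable or not, all of whose boundary components have negative Euler characteristic. Then every proper arc in $N$ is homotopic, relative to its ends, to an arc whose exterior is excellent. By Thurston's hyperbolization theorem \cite{T2}, this exterior is simple.

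Kawauchi \cite[Theorem 1.1]{Ka}: For a tangle $\tau$ with at least two strands in a ball $B$, there is a tangle $\tau^*$ with the same ends and with simple exterior, such that deleting any strand of $\tau$ and the corresponding strand of $\tau^*$ gives pairs that are diffeomorphic relative to $\partial B$.

Let $B_0$ be a regular neighborhood of a star-shaped tree with one leg ending on each component of $\Lambda$, chosen so that its translates are disjoint. Remove these translates from the exterior of $\Lambda$ to obtain $X_0$. Take an arc in $X_0$ from $\partial B_0$ to a generic point of $\partial N(\Lambda)$, apply Myers' theorem to its image in $X_0/G$, and lift the result. Enlarge $B_0$ by a neighborhood of this lift and of the meridian disk at its end. We obtain a ball $B$ with disjoint translates. The exterior of $\Lambda\cup G\cdot B$ is simple, since it is homeomorphic to a finite cover of the exterior of Myers' arc.

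Replace $\tau=B\cap\Lambda$ by Kawauchi's $\tau^*$, and do the same equivariantly in the translates of $B$. This defines $\Lambda^*$. Every translate of $B$ meets every component of $\Lambda$, so (1) holds.

Let $X^*$ be the exterior of $\Lambda^*$, and put $S=X^*\cap G\cdot\partial B$. The components of $S$ have negative Euler characteristic, and they cut $X^*$ into simple pieces. Each torus of $\partial X^*$ contains at least four curves of $\partial S$, all meridians. The boundary of a piece is made of components of $S$ and annuli in $\partial X^*$, so the curves of $\partial S$ are essential in it. Let $\Sigma$ be the boundary of the exterior of $\tau^*$, pushed slightly into that exterior.

Let $W$ be a filling as in (2). We show, in this order, that $W$ contains no essential sphere, no essential torus, and no compressing disk for $\Sigma$. Suppose that $F$ is such a surface. We may assume that it meets the filling solid tori in $v$ meridian disks, whose boundaries meet $\partial S$ minimally. Choose $F$ so that $(v,|F\cap S|)$ is lexicographically least. No circle of $F\cap S$ is inessential in $S$, for surgery along an innermost one would lower the complexity. No arc of $F\cap S$ is inessential in $S$ either. Indeed, an outermost one would join two consecutive meridian disks, which are distinct because $F$ is two-sided, and an isotopy would remove both.

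Cut $F\cap X^*$ along $S$ into faces. We claim that no face $R$ is a disk. If $F$ is a compressing disk, the face containing $\partial F$ could be a disk only if $F$ lay in one piece, where $\Sigma$ is incompressible. For any other disk face, $\partial R$ bounds a disk $R'$ in the boundary of its piece. If $R'$ misses $\partial S$, then $\partial R$ is an inessential circle in $S$. Otherwise an outermost arc of $R'\cap\partial S$ cuts off a bigon in $S$ or in $\partial X^*$. The first gives an inessential arc in $S$, and the second contradicts minimal intersection with $\partial S$. This proves the claim.

The filling slopes are not meridians, so each of the $v$ disks meets $\partial S$ at least four times. Thus $F\cap S$ contains $e\ge2v$ arcs, and
\[
0\le\chi(F)=v-e+\sum_R\chi(R)\le -v .
\]
Therefore $v=0$, $F$ is a torus, and all faces are annuli. Each face is incompressible, and hence parallel to an annulus $R'$ in the boundary of its piece. By minimality $R'\not\subset S$. So $R'$ consists of one annulus of $\partial X^*$ and two collars in $S$. It follows that $F$ is parallel to a torus of $\partial X^*$, a contradiction.

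Thus $W$ is Haken and atoroidal, so it is hyperbolic or Seifert fibered \cite{T2}. In a Seifert fiber space, the closed incompressible surface $\Sigma$, which has genus at least two, would be horizontal and would cut $W$ into $I$-bundles. But one side of $\Sigma$ is simple. Hence $W$ is hyperbolic.
\end{proof}

Apply Lemma \ref{hyperbolic} to our link $\Lambda$ and $G=\langle g\rangle$, and mark the components of $\Lambda^*$ with stars. Fix an integer $m\ge1$. Let $M(x,y,z)$ be the result of surgery on $\Lambda^*$ with coefficients $x,y,z$ on $L_0^*,L_1^*,L_2^*$, and $(-1)^j/m$ on $c_j^*$. The map $g$ sends each component to the next and negates coefficients. Therefore
\begin{equation}\label{sym}
M(x,y,z)\cong-M(-z,-x,-y).
\end{equation}

\begin{LM}\label{slopes}
For integers $y,z$ we have $M(\infty,y,z)\cong S^3$, and the image $K^m_{y,z}$ of $L_0^*$ is a hyperbolic knot. For each integer $x$,
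\[
(K^m_{y,z};\,x+y+z)\cong M(x,y,z),
\]
and this manifold is hyperbolic.
\end{LM}

\begin{proof}
We use Lemma \ref{hyperbolic}(1) for three kinds of sublinks. From $L^*$ we see that the surgeries on $L_1^*,L_2^*$ give $S^3$, and that $L_0^*$ becomes a trivial knot $U$ on which $x$ is the slope $x+y+z$. From $\Lambda^*-L_0^*$ and $(*)$ we see that the $c_j^*$ become a trivial link with zero framings, so the remaining surgeries again give $S^3$. From $L^*\cup c_j^*$ we see that $c_j^*$ has linking number zero with $U$, so these surgeries do not change slopes on $U$. Hyperbolicity follows from Lemma \ref{hyperbolic}(2).
\end{proof}

\begin{rem}
The cores of the surgeries on $L_1^*$ and $L_2^*$ form a trivial link in $M(\infty,0,0)\cong S^3$, and each has linking number one with $K^m_{0,0}$. The knot $K^m_{y,z}$ is obtained by twisting $y$ times along one and $z$ times along the other.
\end{rem}

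Next we compute the Alexander polynomial $\Delta$ and the Levine--Tristram signature $\sigma$. With $u_i$ as in \eqref{u} and its index read modulo $3$, put
\[
d_j=2u_{j+1}-u_j,\qquad e_j=(-1)^jd_j-1,\qquad F_e(t)=t^e(1-t)^3+t^{-e}(1-t^{-1})^3 .
\]

\begin{LM}\label{signature}
For $K=K^m_{y,z}$ we have $\Delta_K(t)\doteq\prod_{j=0}^5\bigl(1+mF_{e_j}(t)\bigr)$. If $|\omega|=1$ and $\Delta_K(\omega)\ne0$, then
\[
\sigma_K(\omega)=\pm\sum_{j=0}^5(-1)^j\sgn\bigl(1+mF_{e_j}(\omega)\bigr).
\]
\end{LM}

\begin{proof}
We recall the surgery formula for these invariants \cite[Chapter 7]{Ro}, \cite[Sections 2 and 3]{BF}. Suppose that $K$ is obtained from a trivial knot $U$ by $\pm1$-surgeries on a trivial link whose components have linking number zero with $U$. Let $A(t)$ be the equivariant linking matrix of the framed lifts of that link to the infinite cyclic cover of $S^3-U$. It is the equivariant intersection form of a $4$-manifold with fundamental group $\mathbb Z$ and boundary $(K;0)$. Then $\Delta_K\doteq\det A$, and away from the roots of $\Delta_K$,
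\[
\sigma_K(\omega)=\pm\bigl(\sign A(\omega)-\sign A(1)\bigr),
\]
where the sign depends only on conventions.

The equivariant linking number of $c_i^*$ and $c_j^*$ depends only on the proper sublink $L^*\cup c_i^*\cup c_j^*$. By Lemma \ref{hyperbolic}(1), we may therefore compute it in $\Lambda$.

Since $[v,b]=v\cdot bv^{-1}b^{-1}$, the word $w$ is a product of eight conjugates of $a^{\pm1}$. The conjugating elements are the subproducts of $b_2b_1b_0$, and one of length $s$ comes with the exponent $(-1)^s$. So $c_0$ is obtained from $c$ by eight self-crossing changes in $X$. For $0\le s\le3$, exactly $\binom3s$ of them have a loop of class $\gamma+s\mu$. After replacing $a$ by $a^{-1}$ at the outset if necessary, their sign is $(-1)^s$. For $c_j$, the classes are $g^j\gamma+s\mu$ and the signs are $(-1)^{j+s}$. The class
\[
g^j\gamma=(-1)^j(2\lambda_{j+1}-\lambda_j)-\mu
\]
has linking number $e_j$ with $U$.

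Self-crossing changes do not alter linking numbers between lifts of different components, so these are all zero. A self-crossing change of sign $\varepsilon$, whose loop links $U$ exactly $k$ times, adds $\varepsilon(t^k+t^{-k}-2)$ to the equivariant self-linking number for the zero framing. Hence that of $c_j$ is $(-1)^jF_{e_j}(t)$.

Replace the $(-1)^j/m$-surgery on $c_j^*$ by $(-1)^j$-surgeries on $m$ parallel copies. Then $A(t)$ is the block sum of the six matrices $(-1)^j(I+F_{e_j}(t)J)$, where $J$ is the $m\times m$ matrix with all entries $1$. The eigenvalues of $J$ are $m,0,\dots,0$. Since $\sum_j(-1)^j=0$, both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r=n$]
Put $K^m=K^m_{-n,n}$. By Lemma \ref{slopes} and \eqref{sym},
\[
(K^m;n)\cong M(n,-n,n)\cong-M(-n,-n,n)\cong-(K^m;-n).
\]
The knot and the surgeries are hyperbolic. Dehn filling decreases volume \cite[Chapter 6]{T1}, so the volume of $K^m$ is less than that of $Z-\Lambda^*$, which depends on neither $m$ nor $n$.

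Here $(u_0,u_1,u_2)=(0,n,-n)$, so $(d_0,d_1,d_2)=(2n,-3n,n)$. A direct calculation gives
\[
F_{e_j}(e^{i\theta})=-16\sin^3(\theta/2)\,\sin\Bigl(\bigl((-1)^jd_j+\tfrac12\bigr)\theta\Bigr).
\]
Fix $\theta$ with $0<\theta<\pi/(3n+1)$. Then this number is nonzero and has the sign of $-(-1)^jd_j$. By Lemma \ref{signature}, for all sufficiently large $m$ we have $\Delta_{K^m}(e^{i\theta})\neq0$ and
\[
|\sigma_{K^m}(e^{i\theta})|=\Bigl|\sum_{j=0}^5\sgn d_j\Bigr|=2 .
\]
On the other hand, for fixed $m$ we have $\sigma_{K^m}=0$ and $\Delta_{K^m}\ne0$ near $1$.

We can therefore choose $\theta_1,m_1,\theta_2,m_2,\dots$ in turn so that, at $e^{i\theta_k}$, the signature of $K^{m_k}$ is nonzero, the signatures of the earlier knots vanish, and none of these $k$ Alexander polynomials vanishes. Away from roots of Alexander polynomials, $\sigma$ is an additive concordance invariant, and it vanishes for amphicheiral knots. So the knots $K^{m_k}$ are linearly independent modulo amphicheiral knots. In particular they are chiral and distinct.
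\end{proof}

The same family answers the question of Kegel and Piccirillo.

\begin{CO}\label{KP}
The hyperbolic knots $K^m_{1,2}$ and $K^m_{2,1}$ have the same $4$-surgery and the same $5$-surgery. They have different Alexander polynomials, and hence different knot Floer homology.
\end{CO}

\begin{proof}
Applying \eqref{sym} twice gives $M(x,y,z)\cong M(y,z,x)$. Thus $M(1,1,2)\cong M(1,2,1)$ and $M(2,2,1)\cong M(2,1,2)$, and Lemma \ref{slopes} gives the first assertion. For the two knots, $(d_0,d_1,d_2)$ equals $(-5,-3,8)$ and $(-7,0,7)$. The top degree of $F_e$ is $|e+\frac32|+\frac32$. So by Lemma \ref{signature}, the symmetrized Alexander polynomials have top degrees $41$ and $38$.
\end{proof}

\section{Realizing reciprocal slopes}

For $r=1/n$ we use a different model, and detect chirality geometrically. On $S^3=\mathbb R^3\cup\{\infty\}$ let
\[
g(\xi_1,\xi_2,\xi_3)=(-\xi_3,-\xi_1,-\xi_2).
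\]
It reverses orientation and has order six. Let $L_0$ be the ellipse $\xi_1^2+4\xi_2^2=4$, $\xi_3=0$, and put $L_i=g^i(L_0)$. Then $L=L_0\cup L_1\cup L_2$ is the Borromean rings.

The group $\langle g\rangle$ acts freely off the circle $\{\xi_1=\xi_2=\xi_3\}\cup\{\infty\}$. The exterior of this circle is an invariant solid torus $H$ containing $L$. Let $Z$ be the double of $H$, with the induced free action, and let $O$ be the invariant core of the second copy of $H$. Surgery on $O$ along a $g$-invariant, non-meridional slope restores $S^3$. We always use this slope on $O$, and we measure linking numbers and slopes of curves in $H$ as in $S^3$.

Choose a knot $c_0\subset H-L$ with disjoint translates, whose linking numbers with $L_0,L_1,L_2$ are $0,1,2$. Let $c_0'$ be a nearby preferred longitude of $c_0$, and put $c_j=g^j(c_0)$ and $c_j'=g^j(c_0')$. We call these twelve curves \textit{markers}. Give $c_j$ the coefficient $(-1)^j/m$, and $c_j'$ the coefficient $-(-1)^j/m$. These two surgeries cancel, by twisting along the annulus between $c_j$ and $c_j'$.

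Let $\Lambda$ consist of $L$, $O$ and the markers, and let $\Lambda^*$ be given by Lemma \ref{hyperbolic}. In this section, $M(x,y,z)$ is the surgery on $\Lambda^*$ with coefficients $x,y,z$ on $L^*$ and the above slopes on the other components. The relation \eqref{sym} holds as before.

\begin{LM}\label{slopes2}
We have $M(\infty,-\frac1n,\frac1n)\cong S^3$. The image $K^m$ of $L_0^*$ is a hyperbolic knot, and $(K^m;\frac1n)\cong-(K^m;-\frac1n)$ is hyperbolic.
\end{LM}

\begin{proof}
By Lemma \ref{hyperbolic}(1), we may compute the first manifold from $\Lambda-L_0$. There the markers cancel and $L_1\cup L_2$ is a trivial link, so the result is $S^3$.

After the surgery on $O^*$, the rest of $\Lambda^*$ is a link in $S^3$ with the same linking numbers and preferred longitudes as $\Lambda-O$, again by Lemma \ref{hyperbolic}(1). These data determine the null-homologous slope on $L_0^*$ after the other surgeries. For $\Lambda$ that slope is $0$, because the markers cancel and the linking numbers of $L$ vanish. Hence $(K^m;x)\cong M(x,-\frac1n,\frac1n)$. Now apply \eqref{sym} and Lemma \ref{hyperbolic}(2).
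\end{proof}

\begin{LM}\label{chiral}
For each $n\ge1$, the knot $K^m$ is chiral for all sufficiently large $m$.
\end{LM}

\begin{proof}
Perform the surgeries on $O^*,L_1^*,L_2^*$ only. This gives $S^3$. Let $E$ be the exterior of the image of $L_0^*$, and let $N$ be the exterior of the markers in $E$. By Lemma \ref{hyperbolic}(2), $N$ is hyperbolic. The exterior of $K^m$ is obtained from $N$ by filling each marker $c$ along $\mu_c\pm m\ell_c$, where $\mu_c$ is its meridian and $\ell_c$ is its original preferred longitude. For large $m$, the twelve cores are the shortest primitive closed geodesics, by the hyperbolic Dehn surgery theorem \cite{T1}, \cite[Chapter E]{BP}.

Suppose that $K^m$ is amphicheiral for infinitely many $m$. By Mostow rigidity, for large such $m$ we obtain an orientation reversing isometry of $N$ that permutes the marker cusps and their filling slopes. The isometry group of $N$ is finite, so one isometry $\varphi$ serves for infinitely many $m$. If $\varphi$ takes the cusp of $c$ to that of $\hat c$, then
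\[
\varphi(\mu_c)\pm m\varphi(\ell_c)=\pm(\mu_{\hat c}\pm m\ell_{\hat c})
\]
holds with fixed signs for infinitely many $m$. Hence $\varphi(\mu_c)=\pm\mu_{\hat c}$ and $\varphi(\ell_c)=\pm\ell_{\hat c}$. So $\varphi$ extends to an orientation reversing diffeomorphism of $E$ that permutes the markers and preserves their framings $\ell_c$.

The markers that are null-homologous in $E$ are exactly the four with $j=0,3$. Each has linking numbers $\pm1$ and $\pm2$ with $L_1^*$ and $L_2^*$. After the surgeries on these two components, its framing therefore has self-linking number $n-4n=-3n$ in $E$. But $\varphi$ permutes these four framed knots and negates self-linking numbers. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r=1/n$]
By Lemmas \ref{slopes2} and \ref{chiral}, the knots $K^m$ with $m$ large are chiral and hyperbolic, and have the required surgeries. The lengths of their shortest geodesics tend to zero, so infinitely many of them are distinct. Their volumes are less than that of $Z-\Lambda^*$. Take $V_0$ to be the larger of this number and the bound from Section 2.
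\end{proof}

\section{Excluding the other slopes}

Both constructions rest on a symmetry that permutes cusps cyclically. We first show that no such symmetry can produce any other slope. We then show that, at bounded volume, all but finitely many slopes come from such a symmetry.

\begin{LM}\label{homology}
Let $M$ be the exterior of a link in $S^3$, with boundary tori $T_0,\dots,T_{s-1}$ and $s\ge2$. Let $(\mu,\lambda)$ be the preferred meridian-longitude pair on $T_0$. For coprime positive integers $p,q$, put $\alpha=p\mu+q\lambda$ and $\beta=-p\mu+q\lambda$. Suppose that $f$ is an orientation reversing diffeomorphism of $M$, of finite order on $H_1(\partial M)$, such that $f^i(\alpha)$ is a meridian on $T_i$ for $0<i<s$, and $f^s(\alpha)=\pm\beta$. Then $p=1$ or $q=1$.
\end{LM}

\begin{proof}
Put $h=f^s$, and suppose first that $s$ is odd. On $H_1(T_0)$ the map $h$ has finite order and determinant $-1$, so it is an involution. It exchanges $\alpha$ and $\pm\beta$, so $\mu$ and $\lambda$ are eigenvectors with opposite eigenvalues. Put $\mu_i=f^i(\mu)$ and $\lambda_i=f^i(\lambda)$. These classes generate $H_1(M)\cong\mathbb Z^s$. The $\mu_i$ span one eigenspace of $h$ on $H_1(M;\mathbb Q)$, say of dimension $d\ge1$, and the $\lambda_i$ span the other.

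The meridians form a basis of $H_1(M)$, so
\[
\det(\mu_0,\ p\mu_1+q\lambda_1,\ \dots,\ p\mu_{s-1}+q\lambda_{s-1})=\pm1 .
\]
Expand by multilinearity. A nonzero term must contain exactly $d$ of the $\mu_i$. Hence the determinant is divisible by $p^{d-1}q^{s-d}$. Since $s\ge2$, either $p=1$ or $q=1$.

Now suppose that $s$ is even. Then $h$ acts on $H_1(T_0)$ as an element of $SL_2(\mathbb Z)$ of order $3$, $4$ or $6$. If the order is $3$ or $6$, the quadratic form $v\mapsto v\cdot h(v)$ is equivalent to $\pm(x^2+xy+y^2)$, which is odd on primitive vectors. But $\alpha\cdot\beta=\pm2pq$. So the order is $4$, and the characteristic polynomial of $f$ on $H_1(\partial M)$ is $t^{2s}+1$. Its roots are simple, and their orders are divisible by $8$.

The kernel of $H_1(\partial M;\mathbb C)\to H_1(M;\mathbb C)$ is nonzero, $f$-invariant and defined over $\mathbb Q$, and the bilinear intersection form vanishes on it. It contains the eigenline of some root $\zeta$, and hence also that of the Galois conjugate $-\zeta^{-1}$. Since $f$ negates the intersection form, the $\zeta$-line is orthogonal to every eigenline other than the $(-\zeta^{-1})$-line. So it is orthogonal to all of $H_1(\partial M;\mathbb C)$, which contradicts nondegeneracy.
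\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that there are chiral hyperbolic knots $K_k$ of volume at most $V$, and distinct reduced fractions $r_k=p_k/q_k$ with $p_k,q_k\ge2$, such that $(K_k;r_k)\cong-(K_k;-r_k)$. By the theorem of J{\o}rgensen and Thurston \cite{T1}, \cite[Chapter E]{BP}, we may pass to a subsequence with the following property. There is one hyperbolic manifold $N$, with a distinguished cusp $T_0$, such that the exterior of $K_k$ is obtained by filling the other cusps of $N$, if there are any, along slopes whose lengths tend to infinity.

\begin{CL}\label{long}
The lengths of both $r_k$ and $-r_k$ on $T_0$ tend to infinity.
\end{CL}

\begin{proof}
Otherwise, on a subsequence, one of them is a fixed slope $\beta$. The two slopes have intersection number $2p_kq_k\to\infty$, so the length of the other tends to infinity. Hence the two homeomorphic surgeries are hyperbolic for large $k$, and their volumes tend to $\operatorname{vol}N$.

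Fill $T_0$ along $\beta$ by an orbifold solid torus with cone angle $2\pi/\nu$. For a fixed large $\nu$ this gives a hyperbolic orbifold of volume $V'<\operatorname{vol}N$ \cite{NZ}. Filling its remaining cusps as for $K_k$ gives, for large $k$, closed hyperbolic orbifolds with underlying spaces $(K_k;\beta)$, whose volumes tend to $V'$. Gromov's degree inequality \cite[Chapter 6]{T1}, applied to a finite manifold cover of each orbifold, shows that $\operatorname{vol}(K_k;\beta)$ is at most the volume of that orbifold. In the limit $\operatorname{vol}N\le V'$, a contradiction.
\end{proof}

By Claim \ref{long} and the hyperbolic Dehn surgery theorem, for large $k$ both surgeries are hyperbolic, and in each of them the cores of the fillings of $N$ are the shortest primitive closed geodesics. Mostow rigidity then gives an orientation reversing isometry $f$ of $N$ that carries the filling slopes of $(K_k;r_k)$ to those of $(K_k;-r_k)$. It has finite order.

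Let $T_i=f^i(T_0)$, $0\le i<s$, be the orbit of $T_0$. The map $f$ permutes the filling slopes on the other cusps, so it extends over the manifold $M$ obtained by filling them. This $M$ is the exterior of an $s$-component link in $S^3$ containing $K_k$. If $s=1$, then $K_k$ is amphicheiral by the theorem of Gordon and Luecke \cite{GL}, contrary to assumption. If $s\ge2$, then $f^i$ carries $r_k$ to the meridian on $T_i$ for $0<i<s$, and $f^s$ carries $r_k$ to $-r_k$. Lemma \ref{homology} gives $p_k=1$ or $q_k=1$, again a contradiction.
\end{proof}

\end{document}
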